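# The exact accuracy of the limit law for rank and permutation order selection tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart (2008) proved that the order selection statistic computed from ranks has the Eubank–Hart limit law, without a rate. We determine the exact order of the error for every sample size and every choice of scores. On any range of critical values bounded away from the left endpoint of the limit law, it is the sum of the fourth powers of the normalized scores. We also prove an expansion to all orders, with no smoothness or non-lattice assumption. For Hart's statistic the $1/n$ term is found in closed form. We then show that the bootstrap test has level error $O(n^{-2})$ under six moments alone, and we prove the efficiency property of normal scores that Hart anticipated.

## 1. Setting and previous results

Let $n\ge2$, $x_i=(i-\frac12)/n$ and $e_j(x)=\sqrt2\cos(\pi jx)$. We have
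$$\sum_{i=1}^n\cos(\pi kx_i)=0\qquad(0<k<2n),\tag{1}$$
so $1,e_1,\dots,e_{n-1}$ are orthonormal for the uniform measure on the grid.

A *score vector* is any $b\in\mathbb R^n$ with $\sum b_i=0$ and $\sum b_i^2=1$. Put
$$p_k=\sum b_i^k,\qquad L_k=\sum|b_i|^k,\qquad B=\max|b_i|.$$
Let $\omega$ be a uniform random permutation and $\nu=\sqrt{1-1/n}$. Define
$$Z_j=\nu\sum_i b_ie_j(x_{\omega(i)}),\qquad S_m=\sum_{j\le m}Z_j^2,\qquad T=\max_{1\le m<n}\frac{S_m}{m}.$$
The vector $Z$ is centered with identity covariance, and $S_{n-1}=n-1$.

This covers the following statistics under the null hypothesis of i.i.d. responses $Y_i$.

* **Raw data.** Let $T_n=\max_{m<n}m^{-1}\sum_{j\le m}(\sum_iY_ie_j(x_i))^2/(n\hat\sigma^2)$, where $\hat\sigma^2$ is the unbiased sample variance. Given the order statistics, $T_n$ has the law of $T$, with $b$ the centered and normalized sample. For a constant sample we set $T_n=0$ and $p_k=1$.
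* **Ranks.** Replace each $Y_i$ by a score of its rank. For continuous data, Hart's statistic is $R_n=\frac n{n+1}T$ with Wilcoxon scores $b_i\propto i-\frac{n+1}2$.

Let $N_1,N_2,\dots$ be independent standard normal variables and $T_\infty=\sup_m m^{-1}\sum_{j\le m}N_j^2$. Spitzer's formula [15] says that a random walk $W_m$ with i.i.d. steps satisfies $P(\sup_m W_m\le0)=\exp(-\sum_m P(W_m>0)/m)$. Hence
$$G(t):=P(T_\infty\le t)=\exp\Big(-\sum_{m\ge1}\frac{P(\chi_m^2>mt)}m\Big).$$
The function $G$ is continuous, and $G(1)=0$.

**Previous results.** Eubank and Hart [7] introduced the test and found the limit $G$; see also [10]. Hart [11] proved that $R_n\Rightarrow G$. Under Lipschitz conditions and four moments, he showed that its Pitman efficiency relative to $T_n$ is $12\sigma^2(\int f^2)^2$, where $f$ is the error density. He left open the case of normal scores, and asked whether large-sample rank tests have smaller level error than bootstrap tests. I know of no later rate or expansion for $R_n$.

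For raw data, Chen, Hart and Wang [4] give conditions under which the bootstrap improves on the large-sample test. I could not consult their full text, and I claim no priority for that qualitative conclusion.

For a *single* linear rank statistic, Bolthausen [2] proved the Berry–Esseen bound. Does [6] and Schneller [14] obtained Edgeworth expansions, with remainders $o(n^{-1})$ and $O(n^{-3/2+\epsilon})$ respectively, under moment conditions and van Zwet's non-lattice condition [16]. For independent summands, Klartag and Sodin [12] showed that suitable weights give the rate $1/n$. These results do not cover $T$, which involves $n-1$ linear rank statistics.

## 2. New results

Let $H_k$ be the monic Hermite polynomials for the standard normal law. For a finitely supported multi-index $\mathbf k$, write $H_{\mathbf k}(z)=\prod H_{k_j}(z_j)$ and $J(\mathbf k)=\max\{j:k_j>0\}$, with $J(0)=0$. Call $\mathbf k$ *even* if every $k_j$ is even. Put
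$$\gamma_{\mathbf k}(t)=E[H_{\mathbf k}(N);\,T_\infty>t].$$
For $t>1$ define
$$q_m(t)=\frac{(mt/2)^{m/2}e^{-mt/2}}{2\Gamma(m/2+1)},\qquad A(t)=\sum_{m\ge1}q_m(t),$$
$$u(t)=6G(t)\sum_{m\ge1}q_m(t)\Big(\frac{mt}{m+2}-1\Big),\tag{2}$$
$$w(t)=\tfrac14\sum_{i<j}E[H_2(N_i)H_2(N_j)H_2(N_{i+j});T_\infty>t]+\tfrac1{16}\sum_jE[H_4(N_j)H_2(N_{2j});T_\infty>t].$$

**Theorem 1.** Fix $t_0>1$. The following hold for all $n\ge2$ and all score vectors. Constants depend only on $t_0$, and in (c) also on $s$.

**(a) Exact rate.** There are $c,C>0$ such that
$$c\sum_i b_i^4\ \le\ \sup_{t\ge t_0}|P(T\le t)-G(t)|\ \le\ C\sum_i b_i^4.$$
In particular, along any sequence of score vectors, $T\Rightarrow G$ if and only if $B\to0$.

**(b) First correction.** Uniformly in $t\ge t_0$,
$$P(T\le t)=G(t)-\frac{(t^2G'(t))'}n+\Big(p_4-\frac3n\Big)\frac{u(t)}{16}-p_3^2\,w(t)+O(p_6).$$

**(c) All orders.** For every integer $s\ge0$, uniformly in $t\ge t_0$,
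$$P(T>t)=\sum_{\mathbf k\text{ even},\ |\mathbf k|\le6s,\ J(\mathbf k)<n}\frac{EH_{\mathbf k}(Z)}{\mathbf k!}\,\gamma_{\mathbf k}(t)+O(p_{2s+4}).$$

Thus the error has exact order $1/n$ for Wilcoxon, normal and median scores. Tied, two-valued and skewed scores are all allowed.

Fix $\alpha\in(0,1)$, and let $G(t_\alpha)=1-\alpha$.

**Theorem 2.** Let the $Y_i$ be i.i.d., and fix $t_0>1$.

**(a)** If their law is continuous, then $P(R_n\le t)=G(t)+g(t)/n+O(n^{-2})$ uniformly in $t\ge t_0$, where
$$g(t)=G(t)\sum_{m\ge1}q_m(t)\Big[\frac{m(t-1)}2-\frac9{20}\Big(\frac{mt}{m+2}-1\Big)-A(t)\Big].$$
Moreover $g(t)>0$ for $t\ge3$.

**(b)** If $Y_1$ has mean $\mu$ and variance $\sigma^2\in(0,\infty)$, then
$$\sup_{t\ge t_0}|P(T_n\le t)-G(t)|\le C_{t_0}\frac{E(Y_1-\mu)^4}{\sigma^4\,n}.$$

**(c)** In the setting of (b), let $t^*$ be the $(1-\alpha)$-quantile of $T_n$ under resampling with replacement from the data. Then
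$$|P(T_n>t^*)-\alpha|\le C_\alpha\frac{E(Y_1-\mu)^6}{\sigma^6\,n^2}.$$

This answers Hart's question about level errors for the no-effect hypothesis. Since $t_{0.1}\approx3.221$, the large-sample rank test at any level $\alpha\le0.1$ is eventually conservative, with error of exact order $1/n$. Under six moments the bootstrap is better by a full order. The corrected rank critical value $t_\alpha-g(t_\alpha)/(nG'(t_\alpha))$ also has error $O(n^{-2})$, and needs no moments.

*Numerical remark (not used in the proofs).* For $\alpha=0.10,\,0.05,\,0.01$ one finds $g(t_\alpha)\approx0.436,\,0.280,\,0.102$. Table 1 of [11] cannot refer to $R_n$ as defined there: $R_5\le10/3$, yet the table gives a positive tail at $4.179$. It appears to divide ranks by $n$ rather than $n+1$, which replaces $g$ by $g-2tG'$. With that change, our formula gives the tails $0.1020,\,0.0502,\,0.0092$ at $n=30$. The tabulated values are $0.1016,\,0.0501,\,0.0089$.

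**Theorem 3.** Let $Y_i=\epsilon_i+\beta_{ni}/\sqrt n$ with i.i.d. errors. Suppose the step functions with values $\beta_{ni}$ on $((i-1)/n,i/n]$ converge in $L^2[0,1]$ to a nonconstant $\beta$. Put $\beta_j=\int\beta e_j$. For every $t>1$, the probability that the statistic exceeds $t$ tends to
$$P\Big(\sup_m\frac1m\sum_{j\le m}(N_j+\lambda\beta_j)^2>t\Big)$$
in each of the following cases.

**(a)** Raw data, with error variance $\sigma^2\in(0,\infty)$. Here $\lambda=1/\sigma$.

**(b)** Wilcoxon scores, with error density $f\in L^2$. Here $\lambda=\sqrt{12}\int f^2$.

**(c)** Rank scores whose step functions converge in $L^2$ to $\psi$, where $\int\psi=0$ and $\int\psi^2=1$, with $f$ of finite Fisher information. Here $\lambda=\int\psi\psi_f$, where $\psi_f=-(f'/f)\circ F^{-1}$ and $F$ is the error distribution function.

Multiplying the sample size by $\eta$ multiplies the shift by $\sqrt\eta$, so the Pitman efficiency relative to $T_n$ is $\sigma^2\lambda^2$. Hart's formula therefore holds whenever its two factors are finite. For normal scores $\psi=\Phi^{-1}$, the Chernoff–Savage inequality [5] states that $\sigma\int\psi\psi_f\ge1$, with equality only for normal errors. Thus, under (a) and (c), the normal scores test is never less efficient than the raw-data test.

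We do not treat residuals from general linear models, and we claim no rate uniform as $t_0\downarrow1$.

## 3. Four lemmas on random permutations

We use $B\ge n^{-1/2}$, $B^k\le L_k$, $1/n\le p_4$, and
$$L_{2+a}L_{2+a'}\le L_{2+a+a'}\qquad(a,a'\ge0).\tag{3}$$
The last is Hölder's inequality for the probability weights $b_i^2$. The Euclidean norm is $|\cdot|$.

**Lemma 1.** If $\sum c_i=0$ and $|c_i|\le M$, then $W=\sum a_ic_{\omega(i)}$ satisfies $Ee^W\le e^{2M^2|a|^2}$ for every $a\in\mathbb R^n$. Consequently $\|W\|_p\le C\sqrt p\,M|a|$ for $p\ge1$.

*Proof.* Arrange that $|a_1|\ge\dots\ge|a_n|$, and reveal $\omega(1),\omega(2),\dots$ in turn. Given the past, the Doob martingale at step $i<n$ depends on $\omega(i)$ only through $(a_i-\bar a_i)c_{\omega(i)}$, where $\bar a_i$ is the mean of $a_{i+1},\dots,a_n$. This quantity has range at most $4M|a_i|$. Apply Hoeffding's lemma at each step. ∎

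**Lemma 2 (high frequencies).** For $t_0>1$ there are $c,C>0$ such that, for all $n$, $b$ and $d\ge1$,
$$P\Big(\max_{d<m<n}S_m/m>t_0\Big)\le C\min\big\{d^{-1},\ e^{-c\min(d,\,B^{-2/3})}\big\}.$$

*Proof.* We may assume $n\ge4$. Fix $m<n$ and put
$$y_i=(e_j(x_{\omega(i)}))_{j\le m},\quad V=\sum b_iy_i,\quad S=|V|^2,\quad Q=\sum b_i^2y_iy_i^{\top},\quad D=\operatorname{tr}Q.$$
Then $S_m\le S\le n$, $\sum y_i=0$ and $\sum y_iy_i^\top=nI$. Let $a=\sqrt{t_0}$.

*Step 1: $E(S-m)^2\le Cm$.* We have $D-m=\sum_i b_i^2\sum_{j\le m}\cos(2\pi jx_{\omega(i)})$. By (1), the Gram matrix of the functions $\cos(2\pi jx)$, $j\le m$, has absolute row sums at most 1. So their sum has mean zero and mean square at most $m$. The permutation variance formula gives $E(D-m)^2\le2m$.

Next, $S-D=\sum_{i\ne k}\Gamma_{ik}K_{\omega(i)\omega(k)}$, where $\Gamma_{ik}=b_ib_k$ and $K_{ik}=\sum_{j\le m}e_j(x_i)e_j(x_k)$. For a symmetric matrix $M$, let $M_2,M_3,M_4$ be the sums of $M_{ik}^2$, $M_{ik}M_{il}$ and $M_{ik}M_{lh}$ over distinct indices. With $r_i=\sum_{k\ne i}M_{ik}$,
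$$M_3=\sum r_i^2-M_2,\qquad M_4=\Big(\sum r_i\Big)^2-4M_3-2M_2.$$
For $\Gamma$ we have $r_i=-b_i^2$, so all three sums are $O(1)$. The matrix $K$ has zero row sums, trace $nm$, and $\sum_{i,k}K_{ik}^2=n^2m$. Hence $K_2,|K_3|\le n^2m$ and $|K_4|\le7n^2m^2$. Writing $(n)_k$ for falling factorials,
$$E(S-D)^2=\frac{2\Gamma_2K_2}{(n)_2}+\frac{4\Gamma_3K_3}{(n)_3}+\frac{\Gamma_4K_4}{(n)_4}\le Cm.$$
This proves Step 1, and so $P(S>am)\le C/m$.

*Step 2: an exponential bound.* We use Chatterjee's exchangeable pair method [3]. Obtain $V',S'$ by swapping the values of $\omega$ at two independent uniform indices $i,k$. Then $V-V'=(b_i-b_k)(y_i-y_k)$, and expanding gives
$$E[V-V'\mid\omega]=\tfrac2nV,\qquad E[(V-V')(V-V')^\top\mid\omega]=\tfrac2n(Q+I)+\tfrac4{n^2}VV^\top.$$
Since $S-S'=2V\cdot(V-V')-|V-V'|^2$ and $S\le n$,
$$E[S-S'\mid\omega]\ge\tfrac4n\Big(S-\tfrac{D+m}2-1\Big),\qquad E[(S-S')_+^2\mid\omega]\le\tfrac8nS(\|Q\|_{\rm op}+3).$$
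Let $X=(S-m)_+$, $X'=(S'-m)_+$ and $p\ge3$. Exchangeability and convexity give
$$E[(S-S')X^{p-1}]=E[(S-S')_+(X^{p-1}-X'^{\,p-1})]\le p\,E[(S-S')_+^2X^{p-2}].$$
Therefore
$$EX^p\le E[(1+|D-m|)X^{p-1}]+2p\,E[(X+m)(\|Q\|_{\rm op}+3)X^{p-2}].$$

By Lemma 1, each entry of $Q-I$ has $L^p$ norm at most $C\sqrt pB$. Thus $D-m$ and the Hilbert–Schmidt norm of $Q-I$ have $L^p$ norms at most $C\sqrt pBm$. By Hölder's inequality, $\xi=\|X\|_p/m$ satisfies
$$\xi^2\le C(p/m+p^{3/2}B)(1+\xi).$$
Take $p=c\min(m,B^{-2/3})$, with $c$ so small that this forces $\xi\le(a-1)/e$. Markov's inequality gives $P(S>am)\le e^{3-p}$, which is trivially true also when $p<3$.

*Step 3: blocking.* Suppose $S_m>a^2m$ with $a^{k-1}d<m\le a^kd$. Then $m_k=\min(\lfloor a^kd\rfloor,n-1)$ satisfies $m\le m_k\le am$, so $S_{m_k}>am_k$. Summing the bound of Step 1 over $k$ gives $C/d$. Summing the geometric mean of the bounds of Steps 1 and 2 gives the exponential estimate. ∎

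Barvinok [1, Theorem 1.3] proved that *a complex square matrix whose entries all lie within $0.195$ of $1$ has nonzero permanent*. We combine this with the standard passage from zero-free regions to cumulant bounds. Write $\kappa_k$ for the $k$th cumulant.

**Lemma 3 (cumulants).** Let $\sum c_i=0$, $|c_i|\le1$, and $W=\sum b_ic_{\omega(i)}$.

(i) For complex $|z|\le1/(12B)$, we have $|\log Ee^{zW}-\frac12z^2\operatorname{Var}W|\le48B|z|^3$.

(ii) For $k\ge3$, we have $|\kappa_k(W)|\le C_kL_k$.

*Proof.* We have $Ee^{zW}=\operatorname{per}(e^{zb_ic_l})/n!$. This has no zero in $|z|\le1/(6B)$, because $e^{1/6}-1<0.195$. By Lemma 1, its logarithm has real part at most $2|z|^2$. Carathéodory's coefficient inequality gives
$$|\kappa_k(W)|\le4\,k!\,(6B)^{k-2}.\tag{4}$$
Summing over $k\ge3$ proves (i).

For (ii), let $n\ge k$, and temporarily let $b,c$ be arbitrary centered vectors. Put $m_j(b)=n^{-1}\sum b_i^j$. For a partition $\lambda$ of $k$ into parts at least 2, put $m_\lambda=\prod_l m_{\lambda_l}$. Expand the moments of $W$ according to which indices coincide, and express sums over distinct indices through power sums. This gives
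$$\kappa_k(W)=\sum_{\lambda,\mu}r_{\lambda\mu}(n)\,m_\lambda(b)\,m_\mu(c),$$
with coefficients independent of $b$ and $c$. By (4) and homogeneity, this is $O(n)$ uniformly over centered $b,c\in[-1,1]^n$.

The moment vectors $(m_2,\dots,m_k)$ of centered laws on $[-\frac12,\frac12]$ contain an open set: perturb the uniform density by Legendre polynomials of degrees $2,\dots,k$. The $m_\lambda$ are distinct monomials, so we can choose such laws $P_l$ for which the matrix $(m_\lambda(P_l))_{l,\lambda}$ is square and invertible. Approximate these laws by centered vectors in $[-1,1]^n$. The resulting matrices $M_n$ converge to an invertible matrix, and $M_nr(n)M_n^\top=O(n)$. Hence $r(n)=O(n)$.

Hölder's inequality gives $|m_\lambda(b)|\le L_k/n$, which proves (ii) for large $n$. For bounded $n$, use $|W|\le nB$. ∎

The next lemma shows that the cosine design supplies all the smoothing we need, whatever the scores. Its second step is a variant of the characteristic function bounds of van Zwet [16] and Roos [13]. We prove that step by the size-bias argument of Ghosh and Goldstein [8].

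**Lemma 4 (Fourier decay).** Let $r\ge1$ and $1\le d<n$ be integers. If $\theta\in\mathbb R^d$ and $2|\theta|(\pi d/n)^r\le d^{-1/2}$, then
$$\Big|E\exp\Big(\mathrm i\sum_{j\le d}\theta_jZ_j\Big)\Big|\le\exp\Big(-c_r\min\Big\{|\theta|^2,\frac1{B^2d}\Big\}\Big).$$

*Proof.* Let $\langle y\rangle$ be the distance from $y$ to $2\pi\mathbb Z$. Put $f=\sum\theta_je_j$ and
$$F(\theta)=n^{-2}\sum_{i,k}\langle f(x_i)-f(x_k)\rangle^2.$$

*Step 1.* We show that
$$F(\theta)\ge16^{-r}\min(|\theta|^2,1/d)\quad\text{whenever }|\theta|(\pi d/n)^r\le d^{-1/2}.\tag{5}$$
If $|\theta|\le d^{-1/2}$, then $|f|\le\sqrt2<\pi/2$, so $F(\theta)=2|\theta|^2$.

Suppose $|\theta|>d^{-1/2}$. Extend the grid to $i\in\mathbb Z/2n\mathbb Z$. This repeats every value of $f$ twice, so it does not change averages. Let $\Delta_hf(x)=f(x+h/n)-f(x)$. The mean square of $\Delta_h^rf$ on the extended grid is
$$\sigma_h^2=\sum_j\theta_j^2\,|2\sin(\pi jh/2n)|^{2r},$$
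and $|\Delta_h^rf|\le\sqrt{2d}\,\sigma_h$.

Choose $k$ such that $\langle f(x_i)-f(x_k)\rangle^2$ has average over $i$ at most $F(\theta)$. The operator $\Delta_h^r$ annihilates constants and has integer coefficients of total absolute value $2^r$. So $\langle\Delta_h^rf\rangle$ has root mean square at most $2^r\sqrt{F(\theta)}$. If $\sigma_h\le d^{-1/2}$, then $\langle\Delta_h^rf\rangle=|\Delta_h^rf|$, and hence
$$\sigma_h\le2^r\sqrt{F(\theta)}.\tag{6}$$

By assumption, $\sigma_1\le d^{-1/2}$. By Jensen's inequality, the average of $\sigma_h^2$ over $1\le h\le2n$ is at least $2^r|\theta|^2>1/d$. So some $h\ge1$ has $\sigma_h\le d^{-1/2}<\sigma_{h+1}$. Subadditivity of $|\sin|$ and Minkowski's inequality give
$$\sigma_{h+1}^{1/r}\le\sigma_h^{1/r}+\sigma_1^{1/r}.$$
Thus one of $\sigma_1,\sigma_h$ lies in $[2^{-r}d^{-1/2},d^{-1/2}]$. Applying (6) to it proves (5).

*Step 2.* There are $\lfloor n/2\rfloor$ disjoint pairs $(i_l,k_l)$ with $\sum_l(b_{i_l}-b_{k_l})^2\ge1$, because a random choice has mean $2\lfloor n/2\rfloor/(n-1)\ge1$. Put $\delta_l=\nu(b_{i_l}-b_{k_l})$, so that $\sum\delta_l^2\ge\frac12$ and $|\delta_l|\le2B$. Define
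$$U=\sum_lU_l,\qquad U_l=\pi^{-2}\big\langle\delta_l\big(f(x_{\omega(i_l)})-f(x_{\omega(k_l)})\big)\big\rangle^2\in[0,1].$$
Average over independent swaps within the pairs, and use $|\cos(y/2)|\le e^{-\langle y\rangle^2/\pi^2}$. This bounds the modulus of the characteristic function by $Ee^{-U}$. By (5),
$$EU\ge\pi^{-2}\sum_lF(\delta_l\theta)\ge c_r\min\{|\theta|^2,(B^2d)^{-1}\}.$$

A permutation with the law of $\omega$ conditioned on given values at $i_l,k_l$ is obtained from $\omega$ by at most two transpositions. These change at most three summands of $U$. Thus $E[U_le^{-zU}]\ge e^{-3z}EU_l\,Ee^{-zU}$ for $z\ge0$. Summing over $l$ gives $-\frac d{dz}\log Ee^{-zU}\ge e^{-3z}EU$. Integrating over $[0,1]$ gives $Ee^{-U}\le e^{-EU/4}$. ∎

## 4. Proof of Theorem 1

### 4.1 The coefficients

Let $\tau$ be the first $m$ with $\sum_{j\le m}N_j^2>mt$. Chernoff's bound gives
$$P(\tau=m)\le P(\chi^2_m>mt)\le\rho^m,\qquad \rho=\rho(t)=(te^{1-t})^{1/2}\le\rho(t_0)<1.\tag{7}$$
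Let $\mathbf k\ne0$ and $J=J(\mathbf k)$. The event $\{\tau<J\}$ does not involve $N_J$, so
$$\gamma_{\mathbf k}(t)=E[H_{\mathbf k}(N);\,J\le\tau<\infty],\qquad|\gamma_{\mathbf k}(t)|\le C\sqrt{\mathbf k!}\,\rho^{J/2}.\tag{8}$$
In particular, the $\gamma_{\mathbf k}$ of bounded degree are absolutely summable, uniformly in $t\ge t_0$. By sign symmetry, $\gamma_{\mathbf k}=0$ unless $\mathbf k$ is even.

Put $h_{\mathbf k}=EH_{\mathbf k}(Z)$. As power series,
$$\sum_{\mathbf k}h_{\mathbf k}\frac{\theta^{\mathbf k}}{\mathbf k!}=Ee^{\theta\cdot Z-\theta\cdot\theta/2}=\exp\sum_{l\ge3}\frac{\kappa_l(\theta\cdot Z)}{l!}.\tag{9}$$
By Lemma 3(ii) and polarization, every joint cumulant of order $l\ge3$ of the $Z_j$ is $O(L_l)$. So $h_{\mathbf k}$ is a bounded number of terms $O(\prod L_{l_i})$, with $l_i\ge3$ and $\sum l_i=|\mathbf k|$. Here $\sum(l_i-2)\ge|\mathbf k|/3$, and this sum is even when $|\mathbf k|$ is. By (3), with constants depending only on $|\mathbf k|$,
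$$h_{\mathbf k}=O(B)\ \ (\mathbf k\ne0),\qquad h_{\mathbf k}=O(p_{2s+4})\ \ (\mathbf k\text{ even},\ |\mathbf k|>6s).\tag{10}$$

### 4.2 Proof of (c)

Let $\delta=B^{2s+4}\le p_{2s+4}$ and $d=\lceil M\log(1/B)\rceil$. We first choose $M$ large in terms of $s,t_0$. We then choose an integer $K\ge6s$ large in terms of $M,s$. Finally, we may assume that $B$ is sufficiently small, since otherwise (c) is trivial by (8) and (10). In particular $d\le B^{-2/3}<n$.

Let $X=(Z_1,\dots,Z_d)$, and let $\varphi_d$ be the standard normal density on $\mathbb R^d$. Set
$$\Pi=\sum_{|\mathbf k|\le K,\ J(\mathbf k)\le d}h_{\mathbf k}H_{\mathbf k}/\mathbf k!,\qquad\tilde f=\Pi\varphi_d.$$
Then $\int\tilde f=1$, and (10) gives
$$E\,\Pi(N)^2\le1+C_K(d+1)^KB^2\le2.\tag{11}$$
Put $\varepsilon=B^K$. Let $f_\varepsilon$ be the density of $X+\varepsilon N'$, where $N'$ is an independent standard normal vector.

*Step 1: $\|f_\varepsilon-\tilde f\|_\infty\le CB^{K/8}$.* Let $\theta_0$ be a real unit vector, so that $|\sum\theta_{0j}e_j|\le\sqrt{2d}$. By Lemma 3(i), the entire function $z\mapsto Ee^{z\theta_0\cdot X-z^2/2}$ is bounded by 2 on $|z|\le B^{-1/4}$. Its $l$th Taylor coefficient is therefore at most $2B^{l/4}$ in modulus.

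By (9), the Fourier transform of $\tilde f$ at $\theta=|\theta|\theta_0$ is $e^{-|\theta|^2/2}$ times the Taylor polynomial of degree $K$ of this function, evaluated at $z=\mathrm i|\theta|$. Hence, for $|\theta|\le B^{-1/8}$, the Fourier transforms of $f_\varepsilon$ and $\tilde f$ differ by at most $CB^{K/8}e^{-|\theta|^2/2}$.

For $|\theta|>B^{-1/8}$ we use three bounds.

* The transform of $\tilde f$ is at most $C_Ke^{-|\theta|^2/4}$ in modulus.
* For $|\theta|\le\varepsilon^{-2}$, that of $f_\varepsilon$ is at most $\exp(-c_KB^{-1/4})$. This is Lemma 4 with $r=K+1$; its hypothesis holds because $n\ge B^{-2}$.
* For $|\theta|>\varepsilon^{-2}$, that of $f_\varepsilon$ is at most $e^{-\varepsilon^2|\theta|^2/2}$.

The integrals of these bounds total at most $\exp\{-c_KB^{-1/4}+O(\log^2(1/B))\}=O(B^K)$. Fourier inversion proves Step 1.

*Step 2: $\|f_\varepsilon-\tilde f\|_1\le C\delta$.* By (7), (11) and Cauchy–Schwarz, the integral of $|\tilde f|$ outside the ball $|z|^2\le4d$ is at most $Ce^{-cd}$. Here $c$ is absolute, so this is $O(\delta)$ for large $M$. The ball has volume at most $9^d$. Inside it, the integral of $|f_\varepsilon-\tilde f|$ is at most $C9^dB^{K/8}$, which is $O(\delta)$ for large $K$. Both functions integrate to 1, so the mass of $f_\varepsilon$ outside the ball is also $O(\delta)$.

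*Step 3: removing the smoothing.* The norm $\|z\|_*=\max_{m\le d}(m^{-1}\sum_{j\le m}z_j^2)^{1/2}$ is at most $|z|$. Thus $P(\|\varepsilon N'\|_*>\sqrt\varepsilon)\le d\varepsilon$.

The densities of the variables $\chi_m$ are uniformly bounded. So the shell $\{|\,\|z\|_*-\sqrt t\,|\le\sqrt\varepsilon\}$ has Gaussian measure at most $Cd^{3/2}\sqrt\varepsilon$. By (11), the integral of $|\tilde f|$ over the shell is at most $Cd^{3/4}\varepsilon^{1/4}$. For large $K$ we obtain
$$P(\|X\|_*^2>t)=E[\Pi(N);\tau\le d]+O(\delta).$$

*Step 4: removing the truncations.* By Lemma 2, the left side is $P(T>t)+O(e^{-cd})$. By (7) and (11), replacing $\{\tau\le d\}$ by $\{\tau<\infty\}$ costs $O(e^{-cd})$. By (8), so does adding the terms with $d<J(\mathbf k)<n$. In these estimates $c$ depends only on $t_0$, so all three errors are $O(\delta)$ for large $M$. Finally, (8) and (10) show that the terms with $6s<|\mathbf k|\le K$ total $O(p_{2s+4})$.

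This proves (c). The case $s=0$ is the upper bound in (a).

### 4.3 Proof of (b)

Assume $n\ge4$, since smaller $n$ are trivial. Let $c$ be a bounded centered vector, $\mu_k=n^{-1}\sum c_i^k$, and $W=\sum b_ic_{\omega(i)}$. Expanding by coincidences of indices gives $EW^2=n\mu_2/(n-1)$, $EW^3=n^3p_3\mu_3/(n)_3$, and
$$\begin{aligned}EW^4={}&p_4\mu_4+\frac{4np_4\mu_4+3(1-p_4)(n^2\mu_2^2-n\mu_4)}{(n)_2}\\&+(1-2p_4)(n^2\mu_2^2-2n\mu_4)\Big(\frac6{(n)_3}+\frac9{(n)_4}\Big).\end{aligned}$$
Hence
$$\kappa_3(\nu W)=p_3\mu_3(1+O(1/n)),\qquad\kappa_4(\nu W)=\Big(p_4-\frac3n\Big)(\mu_4-3\mu_2^2)-\frac{6\mu_2^2}n+O\Big(\frac{p_4}n\Big).$$
Note that $p_3^2\le p_4$ and $n^{-2}\le p_4/n\le p_6$.

Apply (c) with $s=1$. By (8), indices with $J(\mathbf k)\ge n/2$ contribute $O(e^{-cn})=O(p_6)$. For indices below $n/2$, (1) shows that grid averages of products of at most four $e_j$ equal their integrals. We have $\int e_j^4=3/2$ and $\int e_j^2e_l^2=1$ for $j\ne l$. Thus, up to $O(p_6)$,
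$$\kappa_4(Z_j)=-\tfrac32(p_4+1/n),\qquad\kappa(Z_j,Z_j,Z_l,Z_l)=-2/n.$$

Also, $\int e_ie_je_l$ equals $1/\sqrt2$ if one index is the sum of the other two, and vanishes otherwise. So, up to a factor $1+O(1/n)$,
$$\frac{\kappa_3(\theta\cdot Z)}6=\frac{p_3}{\sqrt2}\Big(\sum_{i<j}\theta_i\theta_j\theta_{i+j}+\frac12\sum_j\theta_j^2\theta_{2j}\Big).$$
The degree-six part of (9) is half the square of this expression, plus sixth cumulants, which are $O(p_6)$. The displayed monomials have distinct parity patterns, so only their squares give even multi-indices. Therefore
$$P(T\le t)=G+\Big(p_4+\frac1n\Big)\frac{\tilde u}{16}+\frac v{2n}-p_3^2w+O(p_6),\tag{12}$$
where
$$\tilde u=\sum_jE[H_4(N_j);\tau<\infty],\qquad v=\sum_{j<l}E[H_2(N_j)H_2(N_l);\tau<\infty].$$

To evaluate these sums, change the common density of the $N_j$ to $(1+\eta_z)\varphi_1$. The probability of $\{\tau<\infty\}$ becomes
$$\sum_mE\Big[\prod_{j\le m}(1+\eta_z(N_j));\ \tau=m\Big].$$
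Suppose $\eta_z$ is analytic in $z$ with values in $L^2(\varphi_1)$, and $\eta_0=0$. By (7) and Cauchy–Schwarz, this series converges uniformly near $z=0$, as does the series in Spitzer's formula. Both may therefore be differentiated termwise.

First take $\eta_z=zH_4$, which gives a density for small $z\ge0$. Differentiating Spitzer's formula at $0$ and using (8) gives
$$\tilde u=G\sum_mE\Big[H_4(N_1);\ \sum_{j\le m}N_j^2>mt\Big].$$
With $Q_k=P(\chi_k^2>mt)$, the $m$th expectation is
$$3(Q_{m+4}-2Q_{m+2}+Q_m)=6q_m(t)\Big(\frac{mt}{m+2}-1\Big).$$
So $\tilde u=u$.

Next take the normal law of variance $1+z$, for which $\eta_z=\sum_{k\ge1}z^kH_{2k}/(2^kk!)$. The probability of $\{\tau<\infty\}$ is now $1-G(t/(1+z))$. Comparing coefficients of $z^2$ gives $u/8+v/4=-(t^2G')'/2$. Substituting this into (12) proves (b).

### 4.4 The lower bound in (a)

*Small $B$.* Let $t\to\infty$. By (7), the identity in (8), and Hölder's inequality with exponents $4$ and $4/3$,
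$$|v|+|w|=O((te^{-t})^{3/4}),\qquad u=E[H_4(N_1);N_1^2>t]+O((te^{-t})^{3/4}).$$
The last expectation equals $2H_3(\sqrt t)\varphi_1(\sqrt t)$. So we can fix $t_1\ge t_0$ at which $u>0$ and $|v|/2+|w|\le u/32$. Since $1/n\le p_4$, $p_3^2\le p_4$ and $p_6\le B^2p_4$, (12) gives
$$P(T\le t_1)-G(t_1)\ge p_4\big(u(t_1)/32-CB^2\big).$$
This proves the lower bound when $B\le B_0$, for some $B_0=B_0(t_0)>0$.

*Large $B$.* Since $p_4\le1$, it remains to exclude a sequence of score vectors with $B>B_0$ along which the supremum in (a) tends to zero. Such a sequence has $n\to\infty$, because $T\le n-1$ and $G<1$ everywhere.

We use Hájek's coupling. Let $\xi_i$ be independent and uniform on $[0,1]$, and let $\omega(i)$ be the rank of $\xi_i$. Put $W_j=\sum b_ie_j(\xi_i)$. By exchangeability, for fixed $j$,
$$E(W_j-Z_j/\nu)^2\le2E\big(e_j(\xi_1)-e_j(x_{\omega(1)})\big)^2\to0.$$

For real $z$ we have $Ee^{ze_j(\xi_1)}=\sum_k(z^2/2)^k/k!^2\le e^{z^2/2}$. Split off the term of $W_j$ with $|b_i|=B$. It is bounded by $\sqrt2$, and the remaining sum is sub-Gaussian with variance proxy $1-B_0^2$. Hence $Ee^{\lambda W_j^2}\le C$ for some $\lambda>1/2$, where $\lambda$ and $C$ depend only on $B_0$. Jensen's inequality extends this bound to $m^{-1}\sum_{j\le m}W_j^2$. So, for all fixed $m$ and $y$,
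$$\limsup_nP(S_m>my)\le Ce^{-\lambda y}.$$

Fix $1<a<2\lambda$, and let $d=\lceil e^t\rceil$ with $t\ge t_0$. By blocking as in Lemma 2, the event $\{\max_{m\le d}S_m/m>t\}$ is covered by $O(t)$ events $\{S_m>mt/a\}$ with $m\le ad$. Lemma 2 handles $m>d$. Therefore
$$\limsup_nP(T>t)\le Cte^{-\lambda t/a}+Ce^{-t}.$$
For large $t$ this is strictly less than $P(N_1^2>t)\le1-G(t)$, a contradiction.

The last assertion of (a) follows from $B^4\le p_4\le B^2$, the continuity of $G$, and $G(1)=0$. ∎

## 5. Proof of Theorem 2

**(a)** For Wilcoxon scores, $p_3=0$, $p_6=O(n^{-2})$, and
$$p_4=\frac{3(3n^2-7)}{5n(n^2-1)}=\frac9{5n}+O(n^{-3}).$$
Apply Theorem 1(b) at $t(1+1/n)$. The derivatives of $G$ and $u$ decay exponentially, so Taylor expansion is uniform on $[t_0,\infty)$. It gives
$$g=tG'-(t^2G')'-\tfrac3{40}u.$$
The identities $tG'=GA$ and $tq_m'=-m(t-1)q_m/2$ turn this into the stated formula.

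Let $t\ge3$. Stirling's bound gives $q_m\le\rho^m/(2\sqrt{\pi m})$, and $\rho\le\sqrt3/e$. Hence $A<1/2$. Each bracket in the formula for $g$ is at least $m(0.35t-0.5)+0.45-A\ge1-A>0$.

**(b)** Put $y_i=(Y_i-\mu)/(\sigma\sqrt n)$, $c_k=\sum(y_i-\bar y)^k$ and $\zeta=c_2-1$. Separating the cases $|\zeta|\le\frac12$ and $|\zeta|>\frac12$ gives $p_4\le4c_4+4\zeta^2$. Both terms have expectation $O(nEy_1^4)$. Now apply Theorem 1(a) conditionally on the order statistics.

For (c) we need one more estimate.

**Lemma 5.** Let $y_1,\dots,y_n$ be i.i.d. with $Ey_1=0$, $nEy_1^2=1$ and $\ell=nEy_1^6<\infty$. Let $p_k$ refer to the centered and normalized sample. Then, with an absolute constant,
$$Ep_6+|Ep_4-nEy_1^4|+|Ep_3^2-(nEy_1^3)^2|\le C\ell.$$

*Proof.* Put $\eta=\ell^{1/4}\ge n^{-1/2}$. Hölder's inequality gives $nE|y_1|^k\le\eta^{k-2}$ for $2\le k\le6$, so we may assume $\ell\le1$.

Replace $y_i$ by $y_i1\{|y_i|\le1\}$. This changes the sample with probability at most $\ell$, and changes $nEy_1^k$ by at most $\ell$ for $1\le k\le4$. Afterwards, $nE|y_1|^k\le\eta^{\min(k-2,4)}$ for every $k\ge2$.

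Let $s_k=\sum y_i^k$ and $z=s_2-1$. Then $Es_1$ and $Ez$ are $O(\ell)$. By independence, whenever $\sum k_i\ge2$,
$$\kappa(s_{k_1},\dots,s_{k_r})=O\big(\eta^{\min(\sum k_i-2,\,4)}\big).\tag{13}$$
Assign weight $0$ to $s_1$, weight $1$ to $z$, weight $2$ to $1/n$, and weight $k-2$ to $s_k$ for $k\ge3$. By (13) and the moment–cumulant formula, every fixed monomial of weight at least 4 has expectation $O(\ell)$.

With $c_k$ as above, $\zeta=c_2-1=z-s_1^2/n$. We have $c_4=p_4(1+\zeta)^2$, $c_3^2=p_3^2(1+\zeta)^3$ and $c_6=p_6(1+\zeta)^3$. Consider $|\zeta|\le\frac12$ and $|\zeta|>\frac12$ separately, using $|p_k|\le1$ in the second case. This gives
$$|p_4-c_4(1-2\zeta)|\le C(c_4\zeta^2+\zeta^4),\qquad|p_3^2-c_3^2(1-3\zeta)|\le C(c_3^2\zeta^2+\zeta^4),$$
and $p_6\le C(c_6+\zeta^4)$. Every monomial on the three right sides has weight at least 4. Modulo such monomials,
$$c_4(1-2\zeta)\equiv s_4-2s_4z-4s_1s_3/n,\qquad c_3^2(1-3\zeta)\equiv s_3^2-3s_3^2z-6s_1s_3/n.$$
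By (13), each of $E[s_4z]$, $E[s_1s_3]/n$, $E[s_3^2z]$ and $\operatorname{Var}s_3$ is $O(\ell)$. The lemma follows. ∎

**(c)** Choose $1<t_0<t_\alpha$ and condition on the order statistics. Suppose the sample is nonconstant, with score vector $b$. Let $\Psi(t)$ be the approximation in Theorem 1(b) for this $b$. It is continuous in $t$.

By affine invariance, we may draw the bootstrap sample from the entries of $b$. A single draw $y$ satisfies $nE^*y^k=p_k$. Apply Theorem 1(b) conditionally on the order statistics of the resample, and average using Lemma 5. This gives
$$\sup_{t\ge t_0}|P^*(T_n^*\le t)-\Psi(t)|\le Cp_6.$$

If $p_6$ is small, this forces $t^*>t_0$. Continuity of $\Psi$ then gives $|\Psi(t^*)-(1-\alpha)|\le Cp_6$. Since $t^*$ depends only on the order statistics, Theorem 1(b) yields
$$|P(T_n>t^*\mid\text{order statistics})-\alpha|\le Cp_6.$$
This bound is trivial when $p_6$ is not small, which includes constant samples. Take expectations and apply Lemma 5 to the original sample. ∎

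## 6. Proof of Theorem 3

Now let $Z_j$ denote the normalized coefficients computed from the observed data or scores. Since $(\beta_j)\in\ell^2$, it suffices to prove two things: finite-dimensional convergence of $(Z_j)$ to $(N_j+\lambda\beta_j)$, and
$$\lim_{d\to\infty}\limsup_nP\Big(\max_{d<m<n}S_m/m>t\Big)=0\quad\text{for all }t>1.\tag{14}$$
Under the null hypothesis, (14) holds by Lemma 2. By the triangle inequality, it is preserved under each of the following operations on $Z$:

* multiplying by $1+o_P(1)$;
* adding a vector of bounded Euclidean norm;
* adding a vector $\zeta$ with $\sum_j\zeta_j^2/j=o_P(1)$.

**(a)** We have $\hat\sigma\to\sigma$ in probability, and
$$\hat\sigma Z_j=n^{-1/2}\sum_i\epsilon_ie_j(x_i)+n^{-1}\sum_i\beta_{ni}e_j(x_i).$$
The second term is bounded in $\ell^2$ by Bessel's inequality, and tends to $\beta_j$ for each $j$. The Lindeberg theorem applies to the first term. Both requirements follow.

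**(b)** The density $h$ of $\epsilon_1-\epsilon_2$ is continuous, and $h\le h(0)=\int f^2$. Put $\delta_{ik}=(\beta_{ni}-\beta_{nk})/\sqrt n$. The $L^2$ convergence implies $\max|\delta_{ik}|\to0$. Let $Z^0$ be computed from the ranks of the errors. By Lemma 3, it converges to $(N_j)$ in finite-dimensional distributions. We have
$$Z_j-Z_j^0=k_n\sum_{i\ne k}e_j(x_i)\eta_{ik},\qquad\eta_{ik}=1\{\epsilon_k-\epsilon_i<\delta_{ik}\}-1\{\epsilon_k<\epsilon_i\},$$
where $k_n\sim\sqrt{12}\,n^{-3/2}$. Also, $E\eta_{ik}=\int_0^{\delta_{ik}}h$ and $E\eta_{ik}^2\le h(0)|\delta_{ik}|$.

Terms with disjoint index pairs are independent. Hence, uniformly in $j$,
$$\operatorname{Var}(Z_j-Z_j^0)\le Cn^{-2}\sum_{i,k}E\eta_{ik}^2=O(n^{-1/2}).$$
The centered differences $\zeta_j$ therefore satisfy $E\sum_j\zeta_j^2/j=O(n^{-1/2}\log n)$.

For the means, let $\bar\beta_n$ be the average of the $\beta_{ni}$. Uniformly in $i$,
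$$n^{-1/2}\sum_{k\ne i}E\eta_{ik}=h(0)(\beta_{ni}-\bar\beta_n)+o(1)(1+|\beta_{ni}|).$$
So $E(Z-Z^0)$ is bounded in $\ell^2$ by Bessel's inequality, and its $j$th coordinate tends to $\sqrt{12}\,h(0)\beta_j$. Both requirements follow.

**(c)** We use two theorems of Hájek [9, Theorems VI.2.1 and VI.2.4]. Suppose $f$ has finite Fisher information, and the location shifts $d_i$ satisfy $\max|d_i-\bar d|\to0$, with $\sum(d_i-\bar d)^2$ tending to a finite positive limit. Then the alternatives are contiguous to the null hypothesis with common shift $\bar d$.

Suppose also that the score functions converge in $L^2$ to a standardized $\psi$, and that the coefficients satisfy $\sum c_i=0$, $\sum c_i^2=1$ and $\max|c_i|\to0$. Then the linear rank statistic is asymptotically normal under the alternatives, with mean $(\sum c_id_i)\int\psi\psi_f$ and variance 1.

Take $d_i=\beta_{ni}/\sqrt n$. The Cramér–Wold device gives finite-dimensional convergence. For any sequence $d=d(n)\to\infty$, the event in (14) has null probability tending to zero, by Lemma 2. By contiguity, the same is true under the alternatives. This proves (14). ∎
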